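# The modular isomorphism problem for odd primes: groups with cyclic commutator subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for an odd prime $p$, a finite $p$-group with cyclic commutator subgroup is determined by its group algebra over $\mathbb F_p$. The number of generators, the nilpotency class and the center are arbitrary. For $p=2$ the statement is known to be false. The proof lifts two group bases to a common twisted group algebra in characteristic zero, differentiates the passage between them, and averages the result over two copies of the center.

## 1 Introduction

### 1.1 The modular isomorphism problem

A finite $p$-group is determined by its group ring over the $p$-adic integers [RS, Ws]. The modular isomorphism problem asks whether $\mathbb F_pG$ already suffices; see the surveys [S1, M]. The answer is positive for abelian groups [D], metacyclic groups [B, S3], and groups of class two with elementary abelian commutator subgroup [S2]. Recent results on groups with short Jennings series are in [T].

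García-Lucas, Margolis and del Río [GMR] found a counterexample for $p=2$. For odd $p$ the problem is open.

### 1.2 Groups with cyclic commutator subgroup

The groups of [GMR] have cyclic commutator subgroup, which makes this class the natural test case in odd characteristic. García-Lucas, del Río and Stanojkovski [GRS] pointed out that the problem is open there even for two generators, and recovered most of the numerical invariants of the two-generator groups.

The closest earlier result is due to García-Lucas and del Río [GR]. For two-generator groups in this class they determine $G/\gamma_3(G)^p$ and $G/[G,G]^{p^3}$, and settle the orders up to $p^{11}$. They also exhibit families of order $p^{12}$ which their methods do not separate. In class two, the groups with two generators [BR] or with cyclic center [GM] have been settled.

These works rest on classifications of the groups. For the full class no usable classification can be expected, since the problem is wild already for a central cyclic commutator subgroup of order $p^2$ [Se].

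### 1.3 Outline of the results

**Theorem 1.1.** *Let $p$ be odd and let $G$ be a finite $p$-group with cyclic commutator subgroup. If $H$ is a group with $\mathbb F_pH\cong\mathbb F_pG$, then $H\cong G$.*

We encode $G$ by an abelian group $L$ with an alternating form $\omega$ and a marked element $z$. The task is to obtain an isometry $L'\to L$ from an isomorphism of algebras.

Modulo the noncentral class sums, $\mathbb F_pG$ is a twisted group algebra of $G/Z(G)$. Such an algebra can be lifted to characteristic zero together with both group bases. Differentiation then gives a "Jacobian" between the two linear models, whose entries are functions on the center.

To make the entries constant we have to average. Each group provides its own average, and the two need not agree. We therefore take two copies of the algebra, and use as coordinates the products of central elements of $G$ and the ratios of central elements of $H$. A single average then yields mutually adjoint maps in both directions. These may be singular, but their singular parts cancel.

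### 1.4 Plan of the text

Section 2 constructs the linear model. Section 3 treats the lifting and Section 4 the Jacobian. In Section 5 we average and prove Theorem 1.1. Section 6 contains comments, and Appendix A a counting lemma.

## 2 Groups and alternating forms

In this section we reduce the comparison of two groups to linear algebra.

Throughout, $p$ is odd, $[u,v]=uvu^{-1}v^{-1}$, and $X[p^i]$ denotes the $p^i$-torsion of an abelian group $X$. By [D] we may assume $G$ nonabelian. **Primed symbols always denote objects attached to $H$.**

A *coefficient ring* is a commutative local $\mathbb Z_p$-algebra $(S,\mathfrak m)$, free of finite rank, with residue field $\mathbb F_p$. Put $E(s)=(e^s-1)/s$. For $s_1,s_2\in pS$ we have
$$E(s_1)-E(s_2)\in(s_1-s_2)S=(e^{s_1}-e^{s_2})S.\tag{2.1}$$

### 2.1 Frames

Fix a generator $z$ of $[G,G]$, of order $p^n$. Let $Z$ be the center of $G$, let $V=G/Z$, and let $|Z\cap\langle z\rangle|=p^k$. Set
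$$\zeta=z^{p^{n-k}},\qquad \xi=z^{p^{n-1}},\qquad r=e^{p^k},\qquad \nu=E(p^k).$$

**Lemma 2.1.** *There are elements $g,y,x_1,x_2,\dots$ of $G$, called a frame, such that*
$$[g,y]=z^\nu,\quad gzg^{-1}=z^r,\quad [y,z]=[g,x_i]=[y,x_i]=1,\quad [x_i,x_j]=\zeta^{m_{ij}},\tag{2.2}$$
*and $V=(\langle y\rangle\rtimes\langle g\rangle)\times\prod_i\langle x_i\rangle$, where $g,y,x_i$ have orders $p^n,p^n,p^{n_i}$ in $V$. The following elements are central:*
$$a=g^{p^n},\qquad c=zy^{-p^k},\qquad a_i=x_i^{p^{n_i}}.\tag{2.3}$$

*Proof.* Let $N=C_G(z)$. The three subgroup lemma gives $[N,N]\subset\langle\zeta\rangle$. The image of $G$ in $\operatorname{Aut}\langle z\rangle$ is generated by $r$. If $k<n$, let $g$ act as $r$. If $k=n$, choose $g$ so that some $[g,u]$ generates $\langle z\rangle$. In both cases $G=\langle g\rangle N$, and $u\mapsto[g,u]$ is a homomorphism of $N$ onto $\langle z\rangle$. Choose $y\in N$ with $[g,y]=z^\nu$.

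The element $c$ commutes with $g$ and with $N$. For $u\in N$ we have $[g^i,u]=[g,u]^{(r^i-1)/(r-1)}$. Hence $g^iy^j$ is central exactly when $p^n$ divides $i$ and $j$, and $[g^{p^{n-k}},y]$ generates $\langle\zeta\rangle$.

An element of $N$ can therefore be multiplied by a power of $g^{p^{n-k}}$ so as to commute with $y$, and then by a power of $y$ so as to commute with $g$. Thus $G=\langle g,y\rangle D$ with $D=C_G(g,y)\subset N$. Let the $x_i\in D$ represent a basis of the abelian group $D/Z$. ∎

### 2.2 The linear model

Let $\hat Z=\langle\zeta\rangle\oplus\mathbb Z_pa\oplus\mathbb Z_pc\oplus\bigoplus_i\mathbb Z_pa_i$, where $a,c,a_i$ are now free generators. It maps naturally to $Z$.

**Definition 2.2 (Linear model).** Let $\hat L$ be the $\mathbb Z_p$-module generated by $\hat Z$ and symbols $g,y,x_i$, subject to
$$p^ng=a,\qquad p^ny=\zeta-p^{n-k}c,\qquad p^{n_i}x_i=a_i .$$
Put $z=p^ky+c$ and $\mathfrak v=\hat L/\hat Z$. Define an alternating form $\omega$ on $\mathfrak v$, with values in $\mathbb Z/p^n$, by
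$$\omega(g,y)=1,\qquad \omega(x_i,x_j)=p^{n-k}m_{ij},\qquad\omega(g,x_i)=\omega(y,x_i)=0 .$$

The form is nondegenerate on $\mathfrak v$, since $Z(D)=Z$. We write $\kappa(u)=\omega(u,z)$.

Let $S$ be a coefficient ring, $\Omega$ a finitely generated $S$-module, and $\phi:\hat Z\to\Omega$ a $\mathbb Z_p$-linear map. Pushing out $S\otimes\hat L$ along $\phi$ gives an extension
$$0\to\Omega\to L(\phi)\to S\otimes\mathfrak v\to0 .$$

We attach a group to it, in the manner of Baer and Lazard. Give the submodule $\mathcal N$ spanned by $\Omega,y,x_i$ the product $v\cdot w=v+w+\frac12\omega(v,w)z$. Let $t\in S$ act on it by
$$v\mapsto v+tE(p^kt)\,\omega(g,v)z .$$
Let $G(\phi)$ be the quotient of $\mathcal N\rtimes S$ by the elements $(-s\phi(a),p^ns)$, $s\in S$. It is a central extension, by $\Omega$, of
$$V_S=(S/p^n\rtimes S/p^n)\times\prod_i S/p^{n_i}.$$

For $v\in\mathcal N$ set
$$\exp(v+tg)=\Bigl(v+\frac{E(p^kt)-1}{p^k}\,\omega(g,v)z,\ t\Bigr).$$
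The fraction is a convergent series in $t$ with coefficients in $\mathbb Z_p$, also for $p=3$. So $\exp:L(\phi)\to G(\phi)$ is a well defined bijection, equal to the identity on $\mathcal N$. It satisfies
$$\exp(ju+w)=\exp(u)^jw\qquad(j\in\mathbb Z,\ w\in\Omega),\tag{2.4}$$
$$[\exp u_1,\exp u_2]=\omega(u_1,u_2)E(\kappa u_1)E(\kappa u_2)\,z,\qquad \exp(u)\,z\,\exp(u)^{-1}=e^{\kappa u}z.\tag{2.5}$$
Indeed, (2.4) follows from $\sum_{i<j}e^{is}E(s)=jE(js)$. For (2.5), the commutator of $(v_1,t_1)$ and $(v_2,t_2)$ is
$$\bigl(\omega(v_1,v_2)+t_1E(p^kt_1)\omega(g,v_2)-t_2E(p^kt_2)\omega(g,v_1)\bigr)z,$$
and $p^k\omega(v_1,v_2)=0$.

Let $\hat G$ be the group obtained for $S=\mathbb Z_p$ and $\phi=\mathrm{id}$.

**Lemma 2.3.** *Let $\Gamma$ be a central extension of $V$ by a finitely generated abelian pro-$p$ group $A$, and let $\tilde g,\tilde y,\tilde x_i$ lift the frame. Put $\tilde z=[\tilde g,\tilde y]^{1/\nu}$ and $\tilde\zeta=\tilde z^{p^{n-k}}$. Then $\tilde\zeta\in A$ and $\tilde\zeta^{p^k}=1$.*

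*If the $\tilde x_i$ commute with $\tilde g,\tilde y$ and $[\tilde x_i,\tilde x_j]=\tilde\zeta^{m_{ij}}$, then $\Gamma$ is the pushout of $\hat G$ along the map $\hat Z\to A$ given by $\tilde\zeta$ and the words (2.3).*

*Proof.* Since $\tilde z\in\tilde y^{p^k}A$, it commutes with $\tilde y$, and $\tilde g\tilde z\tilde g^{-1}=\tilde z^r$. Since $\tilde y^{p^n}$ is central, $\tilde z^{p^n}=1$. So (2.2) and (2.3) hold in $\Gamma$. These relations present $\hat G$ over $\hat Z$, because they bring every word to a normal form. ∎

In particular $G=G(\phi)$ for the natural map $\phi:\hat Z\to Z$. We write $L$ for the corresponding $L(\phi)$; the radical of $\omega$ on $L$ is $Z$. By (2.5) and nondegeneracy,
$$\text{for each noncentral }u\in G\text{ there is }w\in G\text{ with }[w,u]=\xi.\tag{2.6}$$

**Proposition 2.4.** *Let $H$ have cyclic commutator subgroup, with the same $n$ and $k$ as $G$.*

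*(a) Let $\psi:\hat H\to G(\phi)$ be a continuous homomorphism with $\psi(\hat Z')\subset\Omega$ and $\psi(z')=\lambda z$, where $\lambda\in S^\times$. There is a linear map $J:\hat L'\to L(\phi)$, equal to $\psi$ on $\hat Z'$ and to $\exp^{-1}\psi$ on the frame. It satisfies*
$$Jz'=\lambda z,\qquad \omega(Ju,Jv)z=\lambda\,\omega'(u,v)z .$$

*(b) If $(L',\omega',z')\cong(L,\omega,z)$, then $H\cong G$.*

*Proof.* (a) By (2.4), $J$ is well defined and $Jz'=\lambda z$. Conjugating $z'$ by a frame element $u$ gives $e^{\kappa Ju}z=e^{\kappa'u}z$. Hence $E(\kappa Ju)z=E(\kappa'u)z$ by (2.1). Now apply (2.5) to pairs of frame elements.

(b) Let $J$ be an isomorphism. By (2.4) and (2.5), the elements $\exp Jg'$, $\exp Jy'$, $\exp Jx_i'$ satisfy the relations of $H$ over $J:Z'\cong Z$. The resulting homomorphism $H\to G$ is injective on the center, hence injective. The orders agree. ∎

## 3 Twisted group algebras

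In this section we lift group bases to characteristic zero and compare the two centers.

### 3.1 Cohomology

Fix a normalized section $V\to\hat G$ containing the frame, and let $\gamma_G\in Z^2(V,Z)$ be the resulting cocycle of $G$. Let $S$ be a coefficient ring with an element $\varpi$ such that $\varpi^{p-1}S=pS$. Note that $p/\varpi\in\varpi S$.

**Definition 3.1 (Homogeneous bases).** A *type* is a homomorphism $\rho:Z\to(S/p)^\times$ such that $\rho(\xi)-1$ generates $\varpi S/pS$. It is *liftable* if $\rho(\zeta)$ lifts to a root in $S$ of the cyclotomic polynomial $\Phi_{p^k}$. A *$V$-basis of type $\rho$* of an $S$-algebra $\Lambda$ is a basis $(u_v)_{v\in V}$ with
$$u_1=1,\qquad u_vu_w=\gamma(v,w)u_{vw},\qquad\gamma\equiv\rho\gamma_G\pmod p .$$

Such an algebra is local. Under conjugation by the $u_v$ it splits as $S\oplus\Lambda_0$, where $\Lambda_0$ is spanned by the $u_v$ with $v\ne1$. We often use that $1+pS$ is torsion free, so that roots of unity congruent modulo $p$ are equal.

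We need the following theorem of Weigel [We, Theorem 2.1 and Corollary 4.2]. Call a $p$-group *$p$-central* if its elements of order $p$ are central. Let $p$ be odd, let $C$ be a powerful $p$-group, and suppose that $C\cong C^+/\Omega_1(C^+)$ for a finite $p$-central $p$-group $C^+$. Then $H^*(C,\mathbb F_p)$ is the tensor product of the exterior algebra on $H^1(C,\mathbb F_p)$ and a polynomial algebra.

**Lemma 3.2.** *For every $S/p$-module $M$, the element $\varpi$ kills $H^*(V,M\otimes_S\Lambda_0)$. If $\rho$ is liftable, this holds for every $S$-module $M$.*

*Proof.* In both cases $M$ is a module over $\mathbb Z_p[\zeta]/\Phi_{p^k}(\zeta)$. By Shapiro's lemma it suffices to treat $H^*(C,M_\lambda)$. Here $C=C_V(v)$ with $v\neq1$, and $C$ acts through the character $\lambda(w)=[w,v]\in\langle\zeta\rangle$. By (2.6), $\lambda\ne1$.

The group $C$ is the direct product of a metacyclic group and an abelian group, so it is powerful. Raising $n$ and all $n_i$ by one, with the same $r$, gives a $p$-central group $V^+$ with $V^+/\Omega_1(V^+)=V$. Weigel's theorem applies, with $C^+$ the preimage of $C$.

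Let $\mathcal O=\mathbb Z_p[\lambda(C)]$, with uniformizer $\pi$. As $p\in\pi^2\mathcal O$, the $\pi$-Bockstein of $\mathcal O_\lambda$ is multiplication by a nonzero class of $H^1(C,\mathbb F_p)$. This is an exact differential on $H^*(C,\mathbb F_p)$, so $\pi$ kills $H^*(C,\mathcal O_\lambda)$. The cochain complex consists of finite free modules over a discrete valuation ring, so $\pi$ is null-homotopic on it. Tensor with $M$, and note that $\pi$ divides $\xi-1$. ∎

For a $\Lambda$-bimodule $\mathcal M$, a $V$-basis identifies the $S$-linear Hochschild complex with the complex $C^*(V,\mathcal M)$ of the conjugation action. A cochain $F$ corresponds to
$$(v_1,\dots,v_i)\mapsto F(u_{v_1},\dots,u_{v_i})(u_{v_1}\cdots u_{v_i})^{-1}.$$
This respects cup products.

Suppose that $\Lambda$ has both a $V$-basis and a $V'$-basis. For an $S$-module $M$ define
$$\Theta:\ H^*(V,M)\hookrightarrow HH^*(\Lambda,M\otimes\Lambda)\twoheadrightarrow H^*(V',M)$$
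by inclusion of, and projection onto, the scalar summands. It is natural in $M$ and commutes with connecting homomorphisms.

**Lemma 3.3.** *(a) If $\rho'$ is liftable, $\varpi$ kills $\Theta(\alpha_1\cup\alpha_2)-\Theta\alpha_1\cup\Theta\alpha_2$.*

*(b) For $M=\mathbb F_p$, the map $\Theta$ is inverse to the map $\Theta'$ obtained by interchanging the bases.*

*Proof.* By Lemma 3.2, $\varpi(\alpha-\Theta\alpha)=0$ in Hochschild cohomology. This gives (a). It also shows that $\varpi(1-\Theta'\Theta)=0$ on the free $S/p$-module $H^i(V,S/p)$. Since $\varpi\neq0$ in $S/p$, we get $\Theta'\Theta\equiv1$ modulo $\mathfrak m$. Symmetry gives (b). ∎

### 3.2 Lifting of bases

The next proposition is a successive approximation of the kind used by Maranda [Ma]. Put $\mathfrak a_s=p\,\mathfrak m^s$ for $s\ge0$.

**Proposition 3.4.** *Let $\rho$ be a type, and let the $S$-algebra $\Lambda$ have a basis $(u_v)_{v\in V}$ with $u_1=1$ and*
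$$u_vu_w=(1+f(v,w))\,\gamma(v,w)\,u_{vw},$$
*where $f$ has values in $\mathfrak a_s\Lambda$, and $\gamma$ has values in $S$ with $\gamma\equiv\rho\gamma_G$ modulo $p$. Let $\tau$ denote the coefficient of $1$ in this basis.*

*Then $\Lambda$ has a $V$-basis of type $\rho$ which is congruent to $(u_v)$ modulo $\varpi^{-1}\mathfrak a_s$, and whose cocycle is congruent to $\gamma(1+\tau f)$ modulo $\mathfrak a_{s+1}$.*

*Proof.* Absorb $1+\tau f$ into $\gamma$, so that $f$ has values in $\mathfrak a_s\Lambda_0$. It suffices to improve the error to $\mathfrak a_{s+1}\Lambda$ without changing $\gamma$, and then to iterate.

The nonscalar part of the associative law says that $f$ is a cocycle with values in $(\mathfrak a_s/p\mathfrak a_s)\otimes\Lambda_0$. The first part of Lemma 3.2 involves only $\Lambda/p$, so it applies. It gives a normalized 1-cochain $b$ with values in $\varpi^{-1}\mathfrak a_s\Lambda_0$ such that
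$$\delta b+f\in p\varpi^{-1}\mathfrak a_s\Lambda\subset\mathfrak a_{s+1}\Lambda .$$
Replace $u_v$ by $(1+b_v)u_v$. The new error is $b\cup b$ modulo $\mathfrak a_{s+1}$, and this vanishes unless $p=3$ and $s=0$.

In the remaining case, $b/\varpi$ is a cocycle modulo $\mathfrak m$. So $D(u_v)=\varpi^{-1}b_vu_v$ defines a derivation of $\Lambda/\mathfrak m\Lambda$. Add to $b_v$ the term $\frac12\varpi^2D^2(u_v)u_v^{-1}$, using any normalized lift of $D^2(u_v)$. By the Leibniz rule its coboundary is $-b\cup b$ modulo $\mathfrak a_1$. ∎

### 3.3 The two centers

From now on we identify $\mathbb F_pH$ with $\mathbb F_pG$. Let $I$ be the radical and $\mathcal J$ the commutator ideal.

We have $\mathbb F_pG/\mathcal J=\mathbb F_p[G/[G,G]]$, and $\mathcal J/\mathcal JI$ is the Frattini quotient of $[G,G]$ (see [S2, M]). Hence $[H,H]$ is cyclic of order $p^n$. Moreover $\mathcal J^{p^{n-1}}$ is generated by $\xi-1$, and also by $\xi'-1$. Set
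$$\mathcal A=\mathbb F_pG/(\xi-1)^{p-1}=\mathbb F_pH/(\xi'-1)^{p-1}.$$
By (2.6), the noncentral class sums vanish in $\mathcal A$. The image in $\mathcal A$ of the center of $\mathbb F_pG$ is therefore
$$R=\mathbb F_pZ/(\xi-1)^{p-1}=\mathbb F_pZ'/(\xi'-1)^{p-1}.$$
As $\mathcal A$ is free over $R$, we have $(\xi-1)R=(\xi'-1)R$. As $p\geq3$, both $Z$ and $Z'$ embed in $R^\times$.

**Proposition 3.5.** *We have $k'=k$, and $z'$ can be chosen so that $\zeta'=\zeta$ in $R$.*

*Proof.* Take $S=\mathbb Z_pZ/\Phi_p(\xi)$ and $\Lambda=\mathbb Z_pG/\Phi_p(\xi)$. Proposition 3.4, applied to $H$, gives a $V'$-basis of $\Lambda$. By Lemma 2.3, $\zeta'$ lifts to a unit $u\in S$ of $p$-power order.

Higman's argument [H] shows that $u\in Z$. Write $u=\sum_t c_tt$ over a transversal of $\langle\xi\rangle$ in $Z$, with $c_t\in\mathbb Z_p[\xi]$. By Fourier inversion, $c_t$ is an average of a $p$-power number of $p$-power roots of unity. It is integral at $p$, hence an algebraic integer. Parseval's identity gives $\sum|c_t|^2=1$ in every complex embedding. So exactly one $c_t$ is nonzero, and it is a power of $\xi$.

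The image of $u$ in $\mathbb F_pG/\mathcal J$ is $1$, so $u\in\langle\zeta\rangle$. Thus $\langle\zeta'\rangle\subset\langle\zeta\rangle$ in $R$, and equality holds by symmetry. ∎

We fix such a $z'$, and a frame of $H$ for it.

## 4 The Jacobian

We now differentiate a change of basis.

Let $\Lambda$ have a $V$-basis of type $\rho$ and a $V'$-basis of type $\rho'$, with cocycles $\gamma$ and $\gamma'$. Assume that $\rho(\zeta)=\rho'(\zeta')$ lifts to a root $\tilde\zeta\in S$ of $\Phi_{p^k}$.

The group $\bigcup_v(1+\mathfrak m)u_v$ satisfies the hypotheses of Lemma 2.3, because these are equalities of roots of unity which hold modulo $p$. So it is the pushout of $\hat G$ along a map $\tilde\rho:\hat Z\to1+\mathfrak m$. This map lifts $\rho$, sends $\zeta$ to $\tilde\zeta$, and depends multiplicatively on $\gamma$. Define $\tilde\rho'$ likewise.

Put $q=p^k/\varpi$. Let $d:S\to\Omega$ be a $\mathbb Z_p$-linear derivation into a finitely generated module, such that
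$$dS\subset\varpi\Omega,\qquad d\log\tilde\zeta\in\varpi\cdot\Omega[p^k],\qquad \operatorname{Ann}_S(d\log\tilde\zeta)=qS.\tag{4.1}$$
Set $\phi=d\log\tilde\rho$ and $\phi'=d\log\tilde\rho'$.

**Proposition 4.1.** *There is an $S$-linear isomorphism $J:L'(\phi')\to L(\phi)$, equal to the identity on $\Omega$, with*
$$Jz'=z,\qquad\omega(Ju,Jv)\equiv\omega'(u,v)\pmod{p^n\varpi^{-1}S}.$$
*The induced map $\mathfrak v'/p\to\mathfrak v/p$ is the transpose of $\Theta:H^1(V,\mathbb F_p)\to H^1(V',\mathbb F_p)$.*

*Proof.* **Step 1: the Kodaira–Spencer class.** For any $S$-basis of $\Lambda$, let $\nabla:\Lambda\to\Omega\otimes\Lambda$ apply $d$ to the coefficients. Then
$$(u,v)\mapsto\nabla(uv)-\nabla(u)v-u\nabla(v)$$
is an $S$-bilinear Hochschild cocycle. A change of basis alters $\nabla$ by an $S$-linear map, so the class does not depend on the basis. Computing it in our two bases gives
$$\Theta[d\log\gamma]=[d\log\gamma'].\tag{4.2}$$

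**Step 2: the class of $G(\phi)$.** Let $\eta,\upsilon,\theta_i$ be the coordinates of the element $(\upsilon y+\sum\theta_ix_i,\ \eta)$ of $V_S$. Then $\eta$ and $\theta_i$ are homomorphisms, and $\upsilon$ is a 1-cocycle for the character $e^{p^k\eta}$. Its reduction $\bar\upsilon$ modulo $p^k$ is a homomorphism. The class of $G(\phi)$ in $H^2(V_S,\Omega)$ is
$$\phi(a)\,\beta\eta+\sum_i\phi(a_i)\,\beta\theta_i-\phi(c)\,\beta\bar\upsilon+\phi(\zeta)\Bigl(\beta_\eta\upsilon+\tfrac12\sum_{i,j}m_{ij}\,\theta_i\cup\theta_j\Bigr).\tag{4.3}$$
Here $\beta$ denotes the Bocksteins with values in $H^2(V_S,S)$. The map $\beta_\eta$ is the connecting map of
$$0\to S/p^k\to S/p^{n+k}\to S/p^n\to0,$$
with the action twisted by $e^{p^k\eta}$.

To check (4.3), lift the coordinates to $S$ and multiply two elements $v,w$. Only the $y$-part needs comment. Put $\Delta=\upsilon(v)+e^{p^k\eta(v)}\upsilon(w)-\upsilon(vw)\in p^nS$. The $y$-part of the cocycle is
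$$\Delta\,y+p^{-k}(e^{p^k\eta(v)}-1)\upsilon(w)\,c=p^{-n}\Delta\,\zeta-p^{-k}\bigl(\upsilon(v)+\upsilon(w)-\upsilon(vw)\bigr)c,$$
as required.

The restriction of (4.3) to $V$ is $[d\log\gamma]$. We restrict the coordinates to $V$, and set $\eta'=\Theta\eta$ and $\theta_i'=\Theta\theta_i$.

**Step 3: the twisted coordinate.** Let $\partial$ and $\partial'$ be the derivations of $\Lambda/p^n$ given by $\partial u_v=\eta(v)u_v$ and $\partial'u'_v=\eta'(v)u'_v$. By Lemma 3.2,
$$\varpi(\partial-\partial')=\operatorname{ad}b$$
for some $b$. Subtracting a scalar, we may take $b$ in the radical. The operator $\mathcal D(u)=\varpi\partial'u+bu$ is then nilpotent, and
$$\mathcal D(uv)=(\varpi\partial u)v+u\,\mathcal Dv=(\mathcal Du)v+u\,\varpi\partial'v .\tag{4.4}$$

Since $q\in\varpi S$, we have $q^{j-1}/j!\in S$. Hence
$$\exp(q\mathcal D)=1+q\sum_{j\ge1}\frac{q^{j-1}}{j!}\mathcal D^j$$
is a well defined operator on $\Lambda/p^nq$. Let $t=\exp(q\mathcal D)(1)$, and let $\alpha=e^{p^k\partial}$ and $\alpha'=e^{p^k\partial'}$. By (4.4),
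$$\alpha(u)\,t=t\,\alpha'(u)\ \text{ in }\Lambda/p^nq,\qquad t\equiv1\pmod q .$$

Left multiplication by $t^{-1}$ is therefore an isomorphism between the bimodules $\Lambda/p^nq$ with left actions twisted by $\alpha$ and by $\alpha'$. It is the identity on the submodule $p^n\Lambda/p^nq\Lambda$ and on the quotient $\Lambda/q$.

Transport the Hochschild class of $\upsilon$ by this isomorphism, reduced modulo $p^n$, and project to the scalars in the $V'$-basis. We obtain a 1-cocycle $\upsilon':V'\to S/p^n$ for the character $e^{p^k\eta'}$, with
$$\beta_{\eta'}\upsilon'=\Theta\beta_\eta\upsilon\ \text{ in }H^2(V',S/q),\qquad \bar\upsilon'\equiv\Theta\bar\upsilon\pmod q.\tag{4.5}$$
Both properties persist if $\upsilon'$ is multiplied by an element of $1+qS$.

**Step 4: a homomorphism.** The functions $\eta',\upsilon',\theta_i'$ are the coordinates of a homomorphism $\bar\psi:V'\to V_S$. We compare the pullback of (4.3) under $\bar\psi$ with $\Theta[d\log\gamma]$, term by term.

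- The terms with $\phi(a)$ and $\phi(a_i)$ agree, since $\Theta$ commutes with $\beta$.
- By (4.5), $\varpi$ kills $\bar\upsilon'-\Theta\bar\upsilon$. As $\phi(c)\in\varpi\Omega$, the terms with $\phi(c)$ agree.
- The twisted Bockstein terms agree by (4.5), since $q\phi(\zeta)=0$.
- The cup products differ by a class of $H^2(V',S/p^k)$ killed by $\varpi$, by Lemma 3.3. Multiplication by $\phi(\zeta)\in\varpi\cdot\Omega[p^k]$ annihilates it.

By (4.2), the pullback is $[d\log\gamma']$. So $\bar\psi$ lifts to a homomorphism $\psi:\hat H\to G(\phi)$ which equals $\phi'$ on $\hat Z'$.

**Step 5: normalization.** By (2.5), $\psi(z')=\lambda z$ for some $\lambda\in S$. Multiplying by $p^{n-k}$ and using (4.1), we find $\lambda\in1+qS$. Condition (4.1) also shows that the annihilator of $z\in L(\phi)$ is $p^n\varpi^{-1}S$.

Proposition 2.4(a) now gives $J$, with $Jz'=\lambda z$ and $\omega(Ju,Jv)\equiv\lambda\omega'(u,v)$ modulo $p^n\varpi^{-1}S$. If $k=n$, then $\lambda\equiv1$ already.

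If $k<n$, write $\lambda\equiv\omega(Jg',Jy')=\lambda_1+\lambda_2$, where $\lambda_2\in p^{n-k}S$ is the contribution of the $x_i$. Then $\lambda_1$ is a unit. Multiplying $\upsilon'$ by $s$ multiplies $\lambda_1$ by $s$ and fixes $\lambda_2$. Take $s=(1-\lambda_2)/\lambda_1\in1+qS$ and repeat Step 4. Then $\lambda\equiv1$ modulo $p^n\varpi^{-1}S$.

The description of $J$ modulo $\mathfrak m$ follows from the construction. By Lemma 3.3(b) and Nakayama's lemma, $J$ maps $S\otimes\mathfrak v'$ onto $S\otimes\mathfrak v$. These finite modules have the same order, so $J$ is an isomorphism. ∎

## 5 Doubling and averaging

Our remaining task is to descend from $S$ to $\mathbb Z_p$.

### 5.1 Two copies of the center

Let $Y=Z\times Z'$, and consider the algebra homomorphism
$$\mathbb F_pY\to R\otimes R,\qquad(h,h')\mapsto hh'\otimes hh'^{-1}.$$
It is surjective, because it is surjective on cotangent spaces for odd $p$. The elements
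$$\zeta_1=(\zeta,\zeta')^{1/2},\qquad\zeta_2=(\zeta,\zeta'^{-1})^{1/2}$$
map to $\zeta\otimes1$ and $1\otimes\zeta$. Put $\xi_i=\zeta_i^{p^{k-1}}$ and $\varpi_i=\xi_i-1$, and from now on let
$$S=\mathbb Z_pY/(\Phi_p(\xi_1),\Phi_p(\xi_2)).$$
This is a coefficient ring, and comparing dimensions gives $S/p=R\otimes R$.

The $i$-th copy of $R$ defines liftable types $\rho_i$ for $G$ and $\rho_i'$ for $H$, relative to $\varpi=\varpi_i$. By construction, $\rho_1\rho_2$ and $\rho_1'/\rho_2'$ are induced by the inclusions of $Z$ and $Z'$ in $Y$. We lift both identities at once.

**Proposition 5.1.** *For $i=1,2$ there is an $S$-algebra $\Lambda_i$ with a $V$-basis of type $\rho_i$ and a $V'$-basis of type $\rho_i'$, whose cocycles satisfy*
$$\gamma_1\gamma_2=\gamma_G,\qquad\gamma_1'/\gamma_2'=\gamma_H.\tag{5.1}$$
*Modulo $\mathfrak m$, the two algebras coincide together with their bases.*

*Proof.* Lift $\rho_1$ to a map $\hat Z\to1+\mathfrak m$, and let $\gamma_1$ be the image of the cocycle of $\hat G$. Set $\gamma_2=\gamma_G/\gamma_1$. Let $\Lambda_i$ be the twisted group algebra with cocycle $\gamma_i$.

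Modulo $p$, $\Lambda_i$ is the base change of $\mathcal A$ along the $i$-th copy of $R$. So Proposition 3.4 supplies $V'$-bases. They agree modulo $\mathfrak m$, and all changes below preserve their reductions. In particular the map $\Theta$ with coefficients in $\mathbb F_p$ is fixed, and is the same for $i=1,2$.

Suppose that $\gamma_1'/\gamma_2'=\gamma_He^{f'}$ with $f'\in Z^2(V',\mathfrak a_s)$. This holds initially with $s=0$. For a normalized $f\in Z^2(V,\mathfrak a_s)$, replace $\gamma_1,\gamma_2$ by $\gamma_1e^f,\gamma_2e^{-f}$, keeping the underlying modules. Correct the old $V'$-bases by Proposition 3.4. The class of $f'$ then becomes
$$[f']+2\,\Theta[f]\ \in H^2(V',\mathbb F_p)\otimes\mathfrak a_s/\mathfrak a_{s+1}.\tag{5.2}$$

Let $\mathcal I(V)$ be the image of $H^2(V,\mathbb Z_p)$, equivalently of $H^2(V,S)$, in $H^2(V,\mathbb F_p)$. Since $\mathfrak a_s$ is $\mathbb Z_p$-free, $[f]$ ranges over $\mathcal I(V)\otimes\mathfrak a_s/\mathfrak a_{s+1}$, and $[f']$ lies in the corresponding group for $V'$. By naturality and Lemma 3.3(b), $\Theta\mathcal I(V)=\mathcal I(V')$. We can therefore make (5.2) vanish.

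Rescaling the $V'$-basis of $\Lambda_1$ by elements of $1+\mathfrak a_s$ then puts $f'$ in $Z^2(V',\mathfrak a_{s+1})$. The process converges. ∎

### 5.2 A pair of adjoint maps

Let $M=(\varpi_1\varpi_2)^{-1}S$ and $\Omega=M\otimes_{\mathbb Z_p}Y$. Write $\mathrm{pr}$ and $\mathrm{pr}'$ for the projections of $Y$ to $Z$ and $Z'$.

The formula $dh=h\otimes h$, for $h\in Y$, defines a derivation $d:S\to\Omega$. Indeed,
$$d\,\Phi_p(\xi_i)=p\varpi_i^{-1}\otimes\xi_i=0 .$$
It satisfies the first two conditions of (4.1), for each $i$.

To obtain the third for $i=1$, choose $\mu:Y\to\mathbb Z/p^N$ with $\mu(\xi_1)\ne0=\mu(\xi_2)$. Add to $d$ the component
$$h\mapsto h\otimes\mu(h)\in\varpi_1^{-1}S\otimes\mathbb Z/p^N.$$
Apply Proposition 4.1, and then discard this component by pushing out. Do the same for $i=2$.

We obtain isomorphisms $J_i:L'(\phi_i')\to L(\phi_i)$ with all the properties listed in Proposition 4.1. Let $\bar J_i$ be the induced maps on $S\otimes\mathfrak v'$. They agree modulo $\mathfrak m$, so $\bar J_1+\bar J_2$ and $\bar J_1^{-1}+\bar J_2^{-1}$ are invertible. By (5.1),
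$$\phi_1+\phi_2:\hat Z\to M\otimes Z,\qquad\phi_1'-\phi_2':\hat Z'\to M\otimes Z'\quad\text{are the natural maps.}\tag{5.3}$$

Suppose that $l_1\in L(\phi_1)$ and $l_2\in L(\phi_2)$ have the same image in $S\otimes\mathfrak v$. Write $l_i=l+o_i$, with $l\in S\otimes\hat L$ and $o_i\in\Omega$, and put
$$l_1\boxplus l_2=l+\mathrm{pr}(o_1+o_2)\in M\otimes L .$$
For $l_i'=l'+o_i\in L'(\phi_i')$, put
$$l_1'\boxminus l_2'=l'+\mathrm{pr}'(o_1-o_2)\in M\otimes L'.$$
Both operations are well defined by (5.3).

**Definition 5.2 (Mean Jacobians).** Define $A:\hat L'\to M\otimes L$ and $A':\hat L\to M\otimes L'$ by
$$Au=J_1(u+w)\boxplus J_2(u-w),\qquad A'u=J_1^{-1}(u+w)\boxminus J_2^{-1}(u-w).$$
Here $w$, in $S\otimes\hat L'$ or $S\otimes\hat L$ respectively, is chosen so that the operation is defined.

Such a $w$ exists and is unique modulo $S\otimes\hat Z'$, respectively $S\otimes\hat Z$. The ambiguity changes $Au$ by a value of $\mathrm{pr}(\phi_1'-\phi_2')$, and $A'u$ by a value of $\mathrm{pr}'(\phi_1+\phi_2)$. Both vanish by (5.3). Thus $A$ and $A'$ are linear, and
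$$Az'=z,\qquad A'z=z',\qquad A|_{\hat Z'}=\mathrm{pr}(\phi_1'+\phi_2'),\qquad A'|_{\hat Z}=\mathrm{pr}'(\phi_1-\phi_2).\tag{5.4}$$
On $\mathfrak v'$ and $\mathfrak v$ they induce
$$\bar A=2(\bar J_1^{-1}+\bar J_2^{-1})^{-1},\qquad\bar A'=2(\bar J_1+\bar J_2)^{-1}.\tag{5.5}$$
The adjoint of $\bar J_i$ is $\bar J_i^{-1}$ modulo $p^n\varpi_i^{-1}S$. Hence
$$\omega(\bar Au,v)\equiv\omega'(u,\bar A'v)\pmod{p^nM}.\tag{5.6}$$

### 5.3 Averaging

Choose a $\mathbb Z_p$-linear map $\vartheta:\mathbb Z_p[\xi]/\Phi_p(\xi)\to\mathbb Z_p$ which lifts the residue map and has $\vartheta(1)=1$. Since $p/(\xi-1)$ lies in the maximal ideal, $\vartheta$ remains integral on the fractional ideal generated by $(\xi-1)^{-1}$.

We write the abelian groups $Y,Z,Z'$ additively when convenient. For $j\ge1$ put
$$B_j=\{h\in Y: ph\in p^jY\}.$$
Let $t$ run over a transversal of $\langle\xi_1,\xi_2\rangle$ in $Y$ containing the identity. Define $\sigma_j:M\to\mathbb Z_p$ by
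$$\sigma_j\bigl(t\,f_1(\xi_1)f_2(\xi_2)\bigr)=\begin{cases}\vartheta(f_1)\vartheta(f_2)&t\in B_j,\\0&t\notin B_j.\end{cases}$$
Then $\sigma_j(1)=1$. For $h\in Y$, the value $\sigma_j(h)$ is congruent to $1$ modulo $p$ if $h\in B_j$, and is zero otherwise.

In particular $(\sigma_j\otimes1)(dS)\subset B_j$. Since $d\log(1+pS)\subset p\,dS$, we obtain a homomorphism
$$w_j=(\sigma_j\otimes1)\,d\log:\ (S/p)^\times\to Y/p^jY .$$

By (5.4), the map $(\sigma_j\otimes1)A$ agrees on $\hat Z'$, modulo $p^jZ$, with $\mathrm{pr}\circ w_j\circ(\rho_1'\rho_2')$. The latter is defined on all of $Z'$. As $L'$ is the pushout of $\hat L'$ along $\hat Z'\to Z'$, the two glue to a map on $L'$. The same applies to $A'$ and $\mathrm{pr}'\circ w_j\circ(\rho_1/\rho_2)$.

Writing $L_j=L/p^jZ$ and $L_j'=L'/p^jZ'$, we have obtained homomorphisms
$$W:L_j'\to L_j,\qquad W':L_j\to L_j'.$$

**Proposition 5.3.** *(a) We have $Wz'=z$, $W'z=z'$ and $\omega(Wu,v)=\omega'(u,W'v)$.*

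*(b) The image of $Z/p^jZ$ under $WW'-1$ is killed by $p^{j-1}$. So is the image of $Z'/p^jZ'$ under $W'W-1$.*

*(c) For $j=1$, both $WW'-1$ and $W'W-1$ are nilpotent.*

*Proof.* Part (a) follows from (5.4) and (5.6).

(b) Let $\chi:Y\to\mathbb F_p$ be a homomorphism vanishing on $Y[p^{j-1}]$, and let $\partial h=\chi(h)h$ be the corresponding derivation of $\mathbb F_pY$. For a unit $u$, put $f=\partial u/u=\sum f_hh$.

The operator $\partial+f$ is conjugate to $\partial$, so it equals its own $p$-th power. Jacobson's formula $(\partial+f)^p=\partial^p+f^p+\partial^{p-1}f$ gives $f^p=f-\partial^{p-1}f$. That is, $f^p$ is the part of $f$ supported on $\ker\chi$. For every subgroup $B\subset\ker\chi$ we conclude that
$$\sum_{h\in B}f_h=\sum_{ph\in B}f_h .$$
For $i<j$, the subgroup $\{h:p^ih\in p^jY\}=Y[p^i]+p^{j-i}Y$ lies in $\ker\chi$. Applying the identity for $i=1,\dots,j-1$ gives
$$\chi(w_j(u))=\sum_{h\in B_j}f_h=\sum_{h\in Y}f_h .$$
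If $u$ has augmentation $1$, the last sum is the value of $\chi$ on the class of $u-1$ in the cotangent space $Y/pY$ of $S/p$.

Let $\ell:Z'/pZ'\to Z/pZ$ be the identification through the cotangent space of $R$. The class of $\rho_1'\rho_2'(h')$ is $(\ell h',0)$, and that of $(\rho_1/\rho_2)(h)$ is $(0,\ell^{-1}h)$. Hence $\chi W=\chi\ell$ for every $\chi:Z\to\mathbb F_p$ vanishing on $Z[p^{j-1}]$. Likewise $\chi'W'=\chi'\ell^{-1}$ for every $\chi':Z'\to\mathbb F_p$ vanishing on $Z'[p^{j-1}]$.

The common kernel of these $\chi$ in $Z/p^jZ$ is the $p^{j-1}$-torsion subgroup. So $\chi W$ vanishes on $Z'[p^{j-1}]$, and we may take $\chi'=\chi W$. This gives $\chi WW'=\chi$, which proves the first assertion. The second is symmetric.

(c) On $S$, the map $\sigma_1$ lifts the residue map. By (5.5), $WW'$ is the identity on $\mathfrak v/p$. By (b), it is the identity on $Z/pZ$. The same holds for $W'W$. ∎

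### 5.4 Proof of Theorem 1.1

Fix $j$. The endomorphisms $T=W'W$ and $WW'$ are self-adjoint by Proposition 5.3(a). The Fitting projections of $T-1$ and $WW'-1$ are polynomials in them. We therefore get orthogonal decompositions
$$L_j'=K_j'\perp X_j',\qquad L_j=K_j\perp X_j,$$
where $T-1$ and $WW'-1$ are nilpotent on the first summands and invertible on the second. The first summands contain $z'$ and $z$, and $W$ maps $K_j'$ isomorphically onto $K_j$.

We use the classical square root argument. The binomial series defines a self-adjoint operator $T^{-1/2}$ on $K_j'$ which fixes $z'$. Since $\omega(Wu,Wv)=\omega'(u,Tv)$, the map
$$WT^{-1/2}:(K_j',z')\to(K_j,z)$$
is an isometry.

By Proposition 5.3(b), the radicals of $X_j$ and $X_j'$ are killed by $p^{j-1}$. By Proposition 5.3(c), $X_1=X_1'=0$.

Let $\Gamma$ be any of the Gauss sums of Appendix A. It is multiplicative, and is nonzero when the marked element is $0$. Put
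$$Q_j=\frac{\Gamma(L_j,0)}{\Gamma(L_j',0)}=\frac{\Gamma(X_j,0)}{\Gamma(X_j',0)} .$$
Divide the decompositions of $L_{j+1}$ and $L_{j+1}'$ by $p^j$ times the radical. This gives decompositions of $L_j$ and $L_j'$. Their first summands are still isometric, and their second summands are still $X_{j+1}$ and $X_{j+1}'$. Hence $Q_j=Q_{j+1}$. Since $Q_1=1$, all $Q_j$ equal $1$.

For large $j$ we have $L_j=L$ and $L_j'=L'$. Therefore
$$\Gamma(L,z)=\Gamma(K_j,z)\,\Gamma(X_j,0)=\Gamma(K_j',z')\,\Gamma(X_j',0)=\Gamma(L',z').$$
Lemma A.1 gives $(L,\omega,z)\cong(L',\omega',z')$, and Proposition 2.4(b) gives $G\cong H$. ∎

## 6 Discussions

### 6.1 Comparison with earlier work

Theorem 1.1 separates the families of order $p^{12}$ left undecided in [GR]. For odd $p$ and the field $\mathbb F_p$, it also contains the results of [B, S3, BR, GM].

The algebras lifted in Section 3 are base changes of a proper quotient of $\mathbb F_pG$, and their cocycles are allowed to move. No isomorphism of $p$-adic group rings is produced along the way, and the theorems of [RS, Ws] are not used.

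The prime $2$ is excluded for more than division by $2$. The lifting and the averaging both need $p/(\xi-1)$ to be divisible by $\xi-1$, which fails for $\xi=-1$.

### 6.2 Further issues

1. The proof uses the prime field, in particular in the averaging of Section 5. We have not proved the corresponding statement for larger fields of characteristic $p$.
2. Lemma 3.2 depends on (2.6), which provides one central element $\xi$ for all noncentral classes. A general $p$-group has no such element, and the full problem for odd $p$ remains open.

## Appendix A Gauss sums

Consider triples $(X,\omega,z)$, where $X$ is a finite abelian $p$-group, $\omega$ is a possibly degenerate alternating form with values in $\mathbb Z/p^n$, and $z\in X$.

Let $P$ be a finite abelian $p$-group and $x\in P$. Let $\theta$ be a complex character of the group of alternating $\mathbb Z/p^n$-valued forms on $P$. Put
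$$\Gamma(X,z)=\sum_{f:P\to X,\ f(x)=z}\theta(f^*\omega),$$
where $f$ runs over homomorphisms.

**Lemma A.1.** *(a) $\Gamma(X_1\perp X_2,z_1+z_2)=\Gamma(X_1,z_1)\,\Gamma(X_2,z_2)$.*

*(b) $\Gamma(X,0)\ne0$.*

*(c) The values of $\Gamma$ for all $(P,x,\theta)$ determine the triple up to isomorphism.*

*Proof.* Part (a) is immediate.

(b) The maps with $f(x)=0$ form a group $F$ of odd order, and $f^*\omega=B(f,f)$ for a symmetric biadditive map $B$. Thus
$$|\Gamma(X,0)|^2=\sum_{f_1,f_2}\theta\bigl(B(f_1+f_2,f_1-f_2)\bigr)=|F|\cdot|\operatorname{rad}(\theta\circ B)|>0 .$$

(c) We use Lovász's counting argument [L]. Fourier inversion gives, for every form $\beta$ on $P$, the number of $f$ with $f(x)=z$ and $f^*\omega=\beta$. Sorting these maps by kernel and using induction on $|P|$ gives the number of injective ones. Two triples with the same Gauss sums therefore embed in each other, and so are isomorphic. ∎
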